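\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}
\title[Critical points of the Robin function near a small hole]
{Critical points of the Robin function near a small hole:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove a ball $B(P,\e)$ from a smooth bounded domain of $\R^N$, $N\ge2$. Gladiali, Grossi, Luo and Yan counted and located the critical points of the Robin function which appear near $P$ for small $\e$, and showed that they are non-degenerate. We give a short proof of their two main theorems. The change in the gradient of the Robin function is an integral against the harmonic measure of the hole, and the radial component of the integrand has a sign. This makes any expansion near $\partial B(P,\e)$ unnecessary. No second derivative has to be estimated, and one argument covers both theorems in every dimension.
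\end{abstract}
\maketitle

\section{Introduction and main results}

For $N\ge2$ let $\sigma=N\omega_N$ be the area of the unit sphere of $\R^N$, and put
\[
s(t)=-\frac{\ln t}{2\pi}\quad\text{if }N=2,\qquad
s(t)=\frac{t^{2-N}}{(N-2)\sigma}\quad\text{if }N\ge3 .
\]
The Dirichlet Green function of $-\Delta$ in a smooth bounded domain $D\subset\R^N$ splits as
\[
G_D(x,y)=s(|x-y|)-H_D(x,y),
\]
and the \emph{Robin function} of $D$ is the restriction $\cR_D(x)=H_D(x,x)$ of the regular part to the diagonal.

The critical points of $\cR_D$ are the places where solutions of many elliptic problems concentrate \cite{bf,rey}, so one would like to count them. A convex domain has exactly one, by Caffarelli and Friedman \cite{cf} in the plane and by Cardaliaguet and Tahraoui \cite{ct} for $N\ge3$. On its non-degeneracy see \cite{cf}, and \cite{lw} with the work of Li, Liu and Ma quoted there. Non-degeneracy for generic domains is proved in \cite{mp}.

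Gladiali, Grossi, Luo and Yan \cite{ggly} obtained an exact count for domains with a small hole,
\[
\Om_\e=\Om\setminus\overline{B(P,\e)},\qquad P\in\Om ,
\]
and later extended their study to the Kirchhoff--Routh function \cite{ggly2}. They start from the formula $\nabla\cR_D=\int_{\partial D}\nu\,(\partial_\nu G_D)^2$ and compare $\Om_\e$ both with $\Om$ and with the exterior of the ball. This leads to expansions of $\cR_{\Om_\e}$, $\nabla\cR_{\Om_\e}$ and $\nabla^2\cR_{\Om_\e}$ valid up to the hole, with separate computations for $N=2$ and $N\ge3$. Our purpose is to reach their two main theorems without these expansions.

Throughout, $\Om\subset\R^N$ is a smooth bounded domain and $N\ge2$. The first theorem is \cite[Theorem 1.1]{ggly}; all numbers refer to the arXiv version of that paper.

\begin{teo}\label{T1}
Assume that $a:=\nabla\cR_\Om(P)\neq0$, and let $B(P,r)\subset\Om$ be a ball whose closure contains no critical point of $\cR_\Om$. For small $\e$, the function $\cR_{\Om_\e}$ has exactly one critical point $x_\e$ in $B(P,r)\cap\Om_\e$, and the following hold as $\e\to0$.
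\begin{itemize}
\item[$(P_1)$] If $r_\e$ denotes the positive solution of $t=\ln t/\ln\e$, then
\[
x_\e=P+\begin{cases}
\e^{\frac{N-2}{2N-3}}\Big(\Big(\dfrac{2}{\sigma|a|^{2N-2}}\Big)^{\frac1{2N-3}}a+o(1)\Big)&\text{if }N\ge3,\\[3mm]
r_\e\Big(\dfrac{a}{\pi|a|^2}+o(1)\Big)&\text{if }N=2.
\end{cases}
\]
\item[$(P_2)$] The point $x_\e$ is non-degenerate, and the index of $\nabla\cR_{\Om_\e}$ at $x_\e$ is $(-1)^{N+1}$.
\item[$(P_3)$] $\cR_{\Om_\e}(x_\e)\to\cR_\Om(P)$.
\end{itemize}
\end{teo}

\begin{rem}
For $N=2$, \cite[Theorem 1.1]{ggly} has $\pi^2$ where we have $\pi$. This is a misprint: \cite[Proposition 4.1]{ggly} gives $\pi$. We have also made explicit that the hypothesis concerns the \emph{closed} ball; Remark \ref{closed} shows that it must be read in this way.
\end{rem}

\begin{rem}[Idea of the proof]
Take $P=0$ and let $\mu_x$ be the harmonic measure of $\Om_\e$ at $x$. Then
\begin{equation}\label{key}
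\nabla\cR_{\Om_\e}(x)=\nabla\cR_\Om(x)+2\int_{\partial B(0,\e)}\nabla_yG_\Om(z,x)\,d\mu_x(z).
\end{equation}
The integrand does not involve $\e$. The measure $\mu_x$ does, but we only use its positivity and the mass it gives to the hole, which is read off from $G_\Om(x,0)$. Two observations do the rest.

First, $2x\cdot(x-z)\ge|x-z|^2$ whenever $|z|\le|x|$. So, for small $|x|$, every point $z$ contributes to the radial component of the integral with the same sign, however close $x$ is to the hole. This keeps the critical points far from the hole in comparison with $\e$, and there the hole acts as a point charge.

Second, the integral is the restriction to the diagonal of a harmonic function of $2N$ variables. Its uniform convergence after rescaling therefore implies the convergence of its derivatives, which gives uniqueness and non-degeneracy.
\end{rem}

The same argument applies when the hole is centered at a critical point, and gives \cite[Theorem 1.8]{ggly}. Here, as in $(P_1)$, $o(1)$ stands for a vector.

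\begin{teo}\label{T2}
Assume that $\nabla\cR_\Om(P)=0$ and that $A:=\nabla^2\cR_\Om(P)$ is invertible. Let $\lambda_1\le\dots\le\lambda_m$ be the positive eigenvalues of $A$, with orthonormal eigenvectors $v_1,\dots,v_m$. Let $B(P,r)\subset\Om$ be a ball whose closure contains no critical point of $\cR_\Om$ other than $P$. If $\lambda_l$ is simple, then for small $\e$ the function $\cR_{\Om_\e}$ has two non-degenerate critical points
\begin{equation}\label{loc2}
x^\pm_{l,\e}=P\pm\begin{cases}
\Big(\dfrac{2}{\sigma\lambda_l}\Big)^{\frac1{2N-2}}\e^{\frac{N-2}{2N-2}}\big(v_l+o(1)\big)&\text{if }N\ge3,\\[3mm]
\widehat r_{\e,l}\big(v_l+o(1)\big)&\text{if }N=2,
\end{cases}
\end{equation}
where $\widehat r_{\e,l}$ is the positive solution of $\pi\lambda_lt^2=\ln t/\ln\e$. They satisfy $\cR_{\Om_\e}(x^\pm_{l,\e})\to\cR_\Om(P)$. If all of $\lambda_1,\dots,\lambda_m$ are simple, these $2m$ points are the only critical points of $\cR_{\Om_\e}$ in $B(P,r)\cap\Om_\e$.
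\end{teo}

The global counts \cite[Corollaries 1.6 and 1.14]{ggly} follow.

\begin{cor}\label{C}
Assume that every critical point of $\cR_\Om$ is non-degenerate, and let $n$ be their number. For small $\e$, $\cR_{\Om_\e}$ has exactly $n+1$ critical points if $\nabla\cR_\Om(P)\ne0$. It has exactly $n+2m-1$ if $\nabla\cR_\Om(P)=0$ and the $m$ positive eigenvalues of $\nabla^2\cR_\Om(P)$ are simple. In both cases they are all non-degenerate.
\end{cor}

\begin{rem}[Relation with earlier work]
The statements, the scales, the limit fields \eqref{Phi} and the plan of first locating the critical points and then rescaling all come from \cite{ggly}. The identity \eqref{hunt} behind \eqref{key} is the classical balayage formula, often named after Hunt \cite{hunt}. It occurs in the proof of \cite[Lemma 2.1]{ggly}, where one of the two points stays at a fixed distance from the hole. The point charge approximation goes back to Schiffer and Spencer \cite{ss} and Ozawa \cite{oz}, and expansions of $G_{\Om_\e}$ uniform up to the hole are due to Maz'ya and Movchan \cite{mm}. The sign argument is of the kind familiar from the Gauss--Lucas theorem. Our contribution is to use \eqref{key} up to the boundary of the hole, together with the two observations above. No result of the papers just mentioned is used in the proofs.
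\end{rem}

Section \ref{s2} proves \eqref{key} and estimates the integral. Section \ref{s3} reduces the problem to finding the zeros of an explicit vector field. These are computed in Sections \ref{s4} and \ref{s5}, which completes the proofs. Two standard lemmas are proved in the Appendix.

\section{Uniform estimates on the contribution of the hole}\label{s2}

We take $P=0$ and set $B_t=B(0,t)$. We write $G,H,\cR$ for the functions attached to $\Om$, and $G_\e,H_\e,\cR_\e$ for those attached to $\Om_\e$. The symbol $\nabla_y$ denotes the gradient in the second variable. The positive constants $c,C$ do not depend on $\e$.

We use the following textbook facts (see \cite[Chapters 2 and 6]{gt}). The regular part $H_D$ is smooth, symmetric and harmonic in each variable, so it is harmonic in $D\times D\subset\R^{2N}$. The functions $H$ and $\nabla_yH$ are bounded in $K\times\Om$ for each compact $K\subset\Om$. Harmonic functions which converge locally uniformly do so with all their derivatives. Finally, for $x\in\Om_\e$, the harmonic measure $d\mu_x=-\partial_\nu G_\e(x,\cdot)\,dS$ is nonnegative, and
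\begin{equation}\label{rep}
u(x)=\int_{\partial B_\e}u\,d\mu_x
\end{equation}
for every $u\in C(\overline{\Om_\e})$ which is harmonic in $\Om_\e$ and vanishes on $\partial\Om$.

The effect of the hole is carried by
\[
V_\e(x,y):=2\nabla_y(H_\e-H)(x,y),
\]
which is harmonic in $\Om_\e\times\Om_\e$.

\begin{lem}\label{L1}
For $x,y\in\Om_\e$ we have
\begin{gather}
H_\e(x,y)-H(x,y)=\int_{\partial B_\e}G(z,y)\,d\mu_x(z),\label{hunt}\\
\nabla\cR_\e(x)=\nabla\cR(x)+V_\e(x,x),\qquad
V_\e(x,y)=2\int_{\partial B_\e}\nabla_yG(z,y)\,d\mu_x(z),\label{grad}\\
\mu_x(\partial B_\e)=\frac{G(x,0)}{s(\e)+O(1)}.\label{mass}
\end{gather}
\end{lem}

\begin{proof}
The harmonic function $H_\e(\cdot,y)-H(\cdot,y)$ vanishes on $\partial\Om$ and equals $G(\cdot,y)$ on $\partial B_\e$, so \eqref{rep} gives \eqref{hunt}. The first identity in \eqref{grad} follows from the symmetry of $H_\e-H$, and the second by differentiating \eqref{hunt} in $y$. For \eqref{mass}, apply \eqref{rep} to $G(\cdot,0)$, which equals $s(\e)+O(1)$ on $\partial B_\e$.
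\end{proof}

The next lemma contains all the estimates we need. Note that in (i) the point $x$ may be arbitrarily close to $\partial B_\e$.

\begin{lem}\label{L2}
Let $x,y\in\Om_\e$.
\begin{itemize}
\item[(i)] There is $\delta_0>0$, independent of $\e$, such that
\[
-x\cdot V_\e(x,x)\ge c\,|x|^{2-N}\,\frac{s(|x|)}{s(\e)}\qquad\text{if }\e<|x|\le\delta_0 .
\]
\item[(ii)] As $|x|+|y|+\e/|y|\to0$,
\[
V_\e(x,y)=-\frac2\sigma\,|y|^{1-N}\,\frac{s(|x|)}{s(\e)}\Big(\frac y{|y|}+o(1)\Big).
\]
\item[(iii)] For each $\delta>0$, $V_\e\to0$ uniformly in $(\Om\setminus B_\delta)\times(\Om\setminus B_\delta)$ as $\e\to0$.
\end{itemize}
\end{lem}

\begin{proof}
For $|z|=\e$ we have, uniformly in $y\in\Om_\e$,
\begin{equation}\label{kernel}
\nabla_yG(z,y)=-\frac{y-z}{\sigma|y-z|^N}+O(1).
\end{equation}
Since $G(x,0)=s(|x|)+O(1)$ and $\e<|x|$, \eqref{mass} gives
\begin{equation}\label{mass2}
\mu_x(\partial B_\e)=\frac{s(|x|)}{s(\e)}\big(1+o(1)\big)\qquad\text{as }|x|\to0 .
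\end{equation}

(i) For $|z|=\e<|x|$ we have $|x-z|\le2|x|$ and
\[
2x\cdot(x-z)=|x-z|^2+|x|^2-|z|^2\ge|x-z|^2 .
\]
Hence, by \eqref{kernel}, for small $|x|$,
\[
-x\cdot\nabla_yG(z,x)\ge\frac{|x-z|^{2-N}}{2\sigma}-C|x|
\ge\frac{(2|x|)^{2-N}}{2\sigma}-C|x|\ge c|x|^{2-N}.
\]
Integrate against $\mu_x$ and use \eqref{grad} and \eqref{mass2}.

(ii) As $|y|+\e/|y|\to0$, the right side of \eqref{kernel} equals $-\sigma^{-1}|y|^{1-N}\big(y/|y|+o(1)\big)$, uniformly in $z$. Integrate in the same way.

(iii) Here \eqref{kernel} is bounded, and $\mu_x(\partial B_\e)=O(1/s(\e))$ by \eqref{mass}.
\end{proof}

\section{The Robin function at the scale of its critical points}\label{s3}

To treat the two theorems together, we set
\[
k=1,\ L(y)=a\quad\text{in Theorem \ref{T1}},\qquad
k=2,\ L(y)=Ay\quad\text{in Theorem \ref{T2}}.
\]
In both cases Taylor's formula gives $t^{1-k}\nabla\cR(ty)\to L(y)$ in $C^1_{\rm loc}(\R^N)$ as $t\to0$, and
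\begin{equation}\label{size}
c|x|^{k-1}\le|\nabla\cR(x)|\le C|x|^{k-1}\qquad\text{for small }|x|.
\end{equation}

Let $\varphi(t)=t^{2-N-k}s(t)$ for $0<t<1$. Since $N+k\ge3$, both $\varphi(t)$ and $t\varphi(t)$ are positive and strictly decreasing. For small $\e$ we define $\rho=\rho_\e$ by
\begin{equation}\label{rho}
\varphi(\rho)=s(\e),\qquad\text{that is,}\qquad
\begin{cases}
\rho=\e^{\frac{N-2}{2N+k-4}}&\text{if }N\ge3,\\[1mm]
\rho^k=\ln\rho/\ln\e&\text{if }N=2.
\end{cases}
\end{equation}
As $\e\to0$ we have $s(\e)\to\infty$, so $\rho\to0$. Then \eqref{rho} shows that $\rho\ge\sqrt\e$ for small $\e$, so $\e/\rho\to0$.

\begin{prop}\label{P1}
As $\e\to0$, the fields $\Phi_\e(y):=\rho^{1-k}\nabla\cR_\e(\rho y)$ converge in $C^1_{\rm loc}(\R^N\setminus\{0\})$ to
\begin{equation}\label{Phi}
\Phi(y):=L(y)-\frac2\sigma\,\frac y{|y|^{2N-2}} .
\end{equation}
\end{prop}

\begin{proof}
For every $N\ge2$ we have $s(\rho t)/s(\rho)\to t^{2-N}$ locally uniformly in $t>0$. By Lemma \ref{L2}(ii) and \eqref{rho},
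\[
\rho^{1-k}V_\e(\rho x,\rho y)
=-\frac2\sigma\,|y|^{1-N}\frac{s(\rho|x|)}{s(\rho)}\Big(\frac y{|y|}+o(1)\Big)
\longrightarrow-\frac2\sigma\,\frac{y}{|x|^{N-2}|y|^N}
\]
locally uniformly for $x,y\ne0$. The left side is harmonic in $(x,y)$, so the convergence holds in $C^1_{\rm loc}$. Now set $x=y$ and use \eqref{grad}.
\end{proof}

We next show that no critical point near $0$ escapes this scale.

\begin{prop}\label{P2}
Let $x_\e$ be a critical point of $\cR_\e$ for $\e$ in a sequence tending to $0$. Along a subsequence, either $x_\e$ converges to a critical point $x_0\ne0$ of $\cR$, or $x_\e/\rho$ converges to a zero $y_0\neq0$ of $\Phi$.
\end{prop}

\begin{proof}
We may assume that $x_\e\to x_0\in\overline\Om$. By \eqref{grad}, $\nabla\cR(x_\e)=-V_\e(x_\e,x_\e)$. If $x_0\ne0$, then $\nabla\cR(x_\e)\to0$ by Lemma \ref{L2}(iii). Thus $x_0\in\Om$ by Lemma \ref{A2}, and $\nabla\cR(x_0)=0$.

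Suppose now that $t:=|x_\e|\to0$. By \eqref{size}, Lemma \ref{L2}(i) and \eqref{rho},
\[
Ct^k\ge x_\e\cdot\nabla\cR(x_\e)\ge c\,t^{2-N}\frac{s(t)}{s(\e)}=c\,t^k\frac{\varphi(t)}{\varphi(\rho)} .
\]
If $t\le\rho$, the monotonicity of $t\varphi(t)$ gives $\rho/t\le\varphi(t)/\varphi(\rho)\le C$. So $t\ge c\rho$ in any case. In particular $\e/t\to0$, and Lemma \ref{L2}(ii) applies:
\[
c\,t^{k-1}\le|\nabla\cR(x_\e)|\le C\,t^{1-N}\frac{s(t)}{s(\e)}=C\,t^{k-1}\frac{\varphi(t)}{\varphi(\rho)} .
\]
If $t\ge\rho$, the same monotonicity gives $t/\rho\le\varphi(\rho)/\varphi(t)\le C$. Hence $c\le|x_\e/\rho|\le C$, and a subsequence of $x_\e/\rho$ converges to some $y_0\ne0$. Since $\Phi_\e(x_\e/\rho)=0$, Proposition \ref{P1} yields $\Phi(y_0)=0$.
\end{proof}

A zero $y_0$ of $\Phi$ is called non-degenerate if the Jacobian matrix $\Phi'(y_0)$ is invertible.

\begin{prop}\label{P3}
Each non-degenerate zero $y_0$ of $\Phi$ gives, for small $\e$, a critical point $x_\e$ of $\cR_\e$ with
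\[
x_\e=\rho\big(y_0+o(1)\big),\qquad
\rho^{2-k}\nabla^2\cR_\e(x_\e)\to\Phi'(y_0),\qquad
\cR_\e(x_\e)\to\cR(0).
\]
If $\Phi$ has finitely many zeros, all non-degenerate, and $r$ is as in Theorem \ref{T1} or \ref{T2}, then for small $\e$ the function $\cR_\e$ has no other critical point in $B_r\cap\Om_\e$.
\end{prop}

\begin{proof}
By Proposition \ref{P1} and Lemma \ref{A1}, $\Phi_\e$ has exactly one zero $y_\e$ in a fixed ball around $y_0$, and $y_\e\to y_0$. The point $x_\e=\rho y_\e$ has the first two properties. For $|z|=\e$ we have $|G(z,x_\e)|\le Cs(\rho)$, so by \eqref{hunt}, \eqref{mass2} and \eqref{rho},
\[
|\cR_\e(x_\e)-\cR(x_\e)|\le C\,\frac{s(\rho)^2}{s(\e)}=C\rho^{N+k-2}s(\rho)\to0 .
\]
This gives the third property.

Suppose that there were further critical points in $B_r$ along a sequence $\e\to0$. The choice of $r$ excludes the first alternative of Proposition \ref{P2}. After division by $\rho$, a subsequence of these points would then enter one of the fixed balls above, in which $\Phi_\e$ has only one zero. This is a contradiction.
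\end{proof}

It remains to find the zeros of $\Phi$. With $\kappa=\kappa(y):=\frac2\sigma|y|^{2-2N}>0$ we have
\begin{equation}\label{jac}
\Phi(y)=L(y)-\kappa y,\qquad
\Phi'(y)=L'-\kappa I+(2N-2)\,\kappa\,\frac{y\otimes y}{|y|^2}.
\end{equation}

\section{The case $\nabla\cR_\Om(P)\ne0$: proof of Theorem \ref{T1}}\label{s4}

Here $L(y)=a$ and $L'=0$. The equation $a=\kappa(y)y$ has the single solution
\[
y_0=\Big(\frac2{\sigma|a|^{2N-2}}\Big)^{\frac1{2N-3}}a ,
\]
which is $a/(\pi|a|^2)$ when $N=2$. By \eqref{jac}, $\Phi'(y_0)$ has the eigenvalue $(2N-3)\kappa>0$ in the direction of $y_0$, and the eigenvalue $-\kappa<0$ on the orthogonal hyperplane. So $y_0$ is non-degenerate, and $\det\Phi'(y_0)$ has the sign $(-1)^{N+1}$. By \eqref{rho}, $\rho=\e^{\frac{N-2}{2N-3}}$ if $N\ge3$ and $\rho=r_\e$ if $N=2$. Proposition \ref{P3} now gives existence, uniqueness and $(P_1)$--$(P_3)$.\qed

\section{The case $\nabla\cR_\Om(P)=0$: proof of Theorem \ref{T2} and of the global count}\label{s5}

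\begin{proof}[Proof of Theorem \ref{T2}]
Now $\Phi(y)=0$ reads $Ay=\kappa(y)y$. Thus the zeros of $\Phi$ are the eigenvectors of $A$ which belong to a positive eigenvalue $\lambda$ and have length $(2/(\sigma\lambda))^{1/(2N-2)}$. A simple eigenvalue $\lambda_l$ gives exactly two,
\[
y_l^\pm=\pm\Big(\frac2{\sigma\lambda_l}\Big)^{\frac1{2N-2}}v_l .
\]
By \eqref{jac}, $\Phi'(y_l^\pm)$ multiplies $v_l$ by $(2N-2)\lambda_l$ and coincides with $A-\lambda_lI$ on $v_l^\perp$. It is invertible because $\lambda_l$ is simple. Proposition \ref{P3} gives all the claims, with $x^\pm_{l,\e}=\rho\,(y_l^\pm+o(1))$.

For $N\ge3$ this is \eqref{loc2}, since $\rho=\e^{\frac{N-2}{2N-2}}$. For $N=2$, the definition of $\widehat r_{\e,l}$ says that $\varphi(\widehat r_{\e,l})=\pi\lambda_l\,\varphi(\rho)$. Since $\varphi$ is decreasing and $\varphi(\tau\rho)/\varphi(\rho)\to\tau^{-2}$ for each $\tau>0$, we get $\widehat r_{\e,l}/\rho\to(\pi\lambda_l)^{-1/2}=|y_l^\pm|$. This is again \eqref{loc2}.
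\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The critical points of $\cR$ are isolated and, by Lemma \ref{A2}, lie in a compact subset of $\Om$. So $n$ is finite. Lemma \ref{L2}(iii) and the harmonicity of $V_\e$ give $\nabla\cR_\e\to\nabla\cR$ in $C^1_{\rm loc}(\Om\setminus\{0\})$. By Lemma \ref{A1}, a fixed small ball around each critical point $x_0\ne0$ of $\cR$ contains exactly one critical point of $\cR_\e$, and it is non-degenerate. This accounts for $n$ points in the first case and $n-1$ in the second. Theorems \ref{T1} and \ref{T2} add $1$ and $2m$ points respectively. By Proposition \ref{P2} there are no others.
\end{proof}

\begin{rem}\label{closed}
Theorem \ref{T1} can fail if $\cR_\Om$ has a critical point on $\partial B(P,r)$. Let $Q$ be a non-degenerate critical point whose Hessian $M$ has a unit eigenvector $v$ with negative eigenvalue; Section \ref{s4} produces domains with such a point. Take $P=Q+rv$ with $r$ small, so that the open ball $B(P,r)$ contains no critical point. By \eqref{key}, the critical point $Q_\e\to Q$ of $\cR_{\Om_\e}$ satisfies
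\[
Q_\e-Q=-2\mu_{Q_\e}\big(\partial B(P,\e)\big)\big(M^{-1}\nabla_yG_\Om(P,Q)+o(1)\big).
\]
Since $\nabla_yG_\Om(P,Q)=\sigma^{-1}r^{1-N}v+O(1)$, the vector $-M^{-1}\nabla_yG_\Om(P,Q)$ has a positive component along $v$. So $Q_\e$ is a second critical point in $B(P,r)$ for small $\e$.
\end{rem}

\appendix
\section{Two standard lemmas}

\begin{lem}\label{A1}
Let $f_\e\to f$ in $C^1$ near $y_0\in\R^N$, where $f(y_0)=0$ and $M=f'(y_0)$ is invertible. There is a closed ball $B$ centered at $y_0$ in which $f_\e$ has exactly one zero $y_\e$ for small $\e$. Moreover $y_\e\to y_0$ and $f_\e'(y_\e)\to M$.
\end{lem}

\begin{proof}
Choose $B$ so that $\|I-M^{-1}f_\e'\|\le\frac12$ in $B$ for small $\e$. The map $y\mapsto y-M^{-1}f_\e(y)$ is then a contraction on $B$. It moves $y_0$ by $o(1)$, so it sends $B$ into itself. Its unique fixed point satisfies $|y_\e-y_0|\le2|M^{-1}f_\e(y_0)|\to0$.
\end{proof}

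The second lemma is classical (compare \cite{bf,rey}). It is needed only for Corollary \ref{C} and for balls $B(P,r)$ which touch $\partial\Om$.

\begin{lem}\label{A2}
$|\nabla\cR_\Om(x)|\to\infty$ as $d:=\operatorname{dist}(x,\partial\Om)\to0$.
\end{lem}

\begin{proof}
A rigid motion followed by a dilation of ratio $1/d$ sends a nearest boundary point to $0$, the point $x$ to $e=(0,\dots,0,1)$, and $\Om$ to a domain $D$. Then $|\nabla\cR_D(e)|=d^{N-1}|\nabla\cR_\Om(x)|$. By the uniform interior and exterior ball conditions,
\[
B(\ell e,\ell)\subset D\subset\R^N\setminus\overline{B(-\ell e,\ell)}\qquad\text{with }\ell=c/d\to\infty .
\]
The method of images gives the regular parts of the inner and outer domains as
\[
H_\pm(u,v)=s\Big(\sqrt{|u-v|^2+\big(2u_N\mp|u|^2/\ell\big)\big(2v_N\mp|v|^2/\ell\big)}\Big).
\]
By the maximum principle, $H_-\le H_D\le H_+$ near $(e,e)$. So $H_D$ converges to $s\big(\sqrt{|u-v|^2+4u_Nv_N}\big)$ near $(e,e)$, uniformly and hence in $C^1$. Therefore $|\nabla\cR_D(e)|\to2|s'(2)|>0$.
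\end{proof}

\end{document}
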